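# Anomalous weak values certify every entangled state with uncharacterized devices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak values obey separability bounds in pre- and post-selected (PPS) ensembles. Cohen, Elitzur and Cohen recently used such a bound on the Clauser–Horne–Shimony–Holt (CHSH) operator to detect all pure entangled two-qubit states with characterized spin observables. We remove the restrictions to pure states, qubits, two parties and characterized observables. We first extend the sharp separable CHSH bound to mixed states of any dimension. We then treat the system, the pointer and the post-selection as a black box, assuming only a bound $g$ on the strength of the coupling. For every $0<g<\pi/2$, every entangled state of finite-dimensional systems violates an explicit linear inequality, with one post-selection measurement per party. This includes bound entangled and Bell-local states, and the statement fails at $g=\pi/2$. For $g<\pi/4$, a single apparatus with two post-selection measurements and a number of couplings linear in the local dimension detects all entangled states. No finite apparatus with one post-selection measurement does so.

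## I. Introduction

A Bell violation certifies entanglement without a model of the measuring devices [1], but some entangled states violate no Bell inequality [2]. The two-qubit Werner state is entangled for visibility $v>1/3$, yet has a local model for all generalized measurements when $v\le1/2$ [3]. A method that detects all entangled states therefore needs a further ingredient. Known choices are characterized measurements [4], trusted quantum inputs [5], and auxiliary entangled sources [6]. Partial calibration, such as a bound on the dimension, also reaches beyond Bell tests [7].

The method closest to ours uses noncontextuality inequalities [8]. It detects every entangled state provided the linear identities among the local effects are known, and it infers these identities by assuming tomographic completeness. In local dimension $d$ it needs $\Theta_d(\epsilon^{-(d-1)})$ effects to resolve entanglement at trace distance $\epsilon$ [9].

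Weak values [10] offer another route. Anomalous ones, which lie outside the spectrum of the observable, witness contextuality [11]. With characterized couplings, weak values also allow tomography [12] and entanglement tests [13]. Cohen, Elitzur and Cohen [14] found the largest CHSH weak value compatible with product boundary states of given overlap. They showed that suitable settings exceed it for every pure entangled two-qubit state. Mixed states, higher dimensions and more parties were left open, and their witness presupposes known qubit observables.

Here we show that weak measurements detect all entanglement when nothing is trusted except their weakness. First, we extend the separable CHSH bound to mixed states and unknown observables. Second, we construct a black-box witness for every entangled state. Its anomalous weak values enforce the linear identities needed in Ref. [8], so neither tomographic completeness nor a dimension bound is assumed. Third, we show that two post-selection measurements are necessary and sufficient for one finite apparatus to detect all entangled states. Only $O(d)$ couplings and outcomes are needed, however weak the entanglement.

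Our assumption resembles the energy and overlap constraints of prepare-and-measure protocols [15] and the constraints on rotation boxes in Ref. [16]. We also use several known tools: the fidelity bound on measured distributions and its weak-value counterpart [17], reconstruction from 2-designs [18], Gram matrices of unknown observables [19], and exact readout at finite coupling [20].

Section II derives the bounds. Section III turns them into witnesses and compares these with Bell tests, and Sec. IV concludes. The longer estimates are in the appendices.

## II. Separable bounds in PPS settings

For a state $\rho$ and a post-selection effect $E$, the weak value of an observable $A$ is

$$A_w=\frac{\operatorname{tr}(EA\rho)}{p},\qquad p=\operatorname{tr}(E\rho).\tag{1}$$

For pure boundary states with overlap $c$ we have $p=c^2$. Throughout, a separable state is a mixture of pure states that are products over all parties. Every other state is called entangled.

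### A. CHSH bounds

Let $B=a_0\otimes(b_0+b_1)+a_1\otimes(b_0-b_1)$. For qubit spin observables, $B$ is locally equivalent to $\Lambda_+X\otimes X+\Lambda_-Y\otimes Y$, with $\Lambda_+\ge\Lambda_-\ge0$ and $\Lambda_+^2+\Lambda_-^2=4$. Reference [14] proves that pure product states of overlap $c$ obey

$$|\langle\phi_s|B|\psi_s\rangle|\le\Lambda_++\Lambda_-(1-c)\le2\sqrt{1+(1-c)^2},\tag{2}$$

and that both bounds are attained. Appendix A extends this as follows.

**Result 1.** *For any separable state in any dimension, any local observables of norm at most one, and any product effect $E\otimes F$,*

$$|B_w|\le\frac{2}{\sqrt p}\sqrt{1+(1-\sqrt p)^2}.\tag{3}$$

*For a known two-qubit CHSH operator and a pure product post-selection, every separable state obeys $|B_w|\le(\Lambda_++\Lambda_-)/\sqrt p-\Lambda_-$. Both bounds are attained for every $p\in(0,1]$.*

These bounds show the limits of the witness of Ref. [14], which uses $B=\sqrt2(Z\otimes Z+X\otimes X)$ and post-selects $|00\rangle$ in the Schmidt basis. On $\alpha|00\rangle+\beta|11\rangle$ it gives $\sqrt p\,|B_w|=\sqrt2(\alpha+\beta)\le2$. It therefore never violates Eq. (3), the threshold for unknown observables.

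It is also sensitive to noise. Consider the Werner state

$$\rho_v=v|\psi^-\rangle\langle\psi^-|+(1-v)\mathbb 1/4.$$

In the Schmidt-aligned frame, $p=(1+v)/4$ and $pB_w=\sqrt2(p+v/2)$. Even the threshold for known observables is then exceeded only for $v>\sqrt3/2$.

### B. General bounds

To go further we keep all outcomes of the post-selection measurement. Each party holds an unknown Hilbert space containing the system, the pointer, ancillas and any shared random data. On input $x$ the device applies

$$U_x=e^{-igh_x},\qquad h_0=0,\qquad \|h_x\|\le1,\tag{4}$$

where $g$ is known and the Hermitian operators $h_x$ are unknown. It then performs an unknown generalized measurement (POVM) $\{E_r\}$ that does not depend on $x$. The outcome $r$ comprises the post-selection result and the pointer reading. We call such a device *admissible*. Unless stated otherwise $0<g<\pi/2$, and we use Eq. (4) only through $U_x+U_x^\dagger\ge2\cos g$.

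Fix a coupling $U=U_x$. Let $p_r$ and $q_r$ be the outcome probabilities without and with it. Choose real numbers $\gamma_r$ such that

$$0<t_r:=\cos g+\gamma_r\sin g\le T,$$

and define the measurable *deficit*

$$\Delta_x=\frac{1}{\sin^2g}\left[\sum_r\left(t_rp_r+\frac{q_r}{t_r}\right)-2\cos g\right].\tag{5}$$

It is linear in the state. For a pure state $\psi$, put $\varphi=(U-\cos g)\psi/\sin g$, so that $(U-t_r)\psi=\sin g\,(\varphi-\gamma_r\psi)$. Expanding the squares gives

$$\Delta_x=D_x+\frac{2(\operatorname{Re}\langle U\rangle-\cos g)}{\sin^2g},\qquad D_x:=\sum_r\frac{\|E_r^{1/2}(\varphi-\gamma_r\psi)\|^2}{t_r}.\tag{6}$$

The last term in $\Delta_x$ equals $(1-\|\varphi\|^2)/\cos g$, and it is nonnegative for an admissible device. Hence $0\le D_x\le\Delta_x$ and $\|\varphi\|\le1$.

Now set $u_x=\sum_r\gamma_r^2p_r$. The triangle inequality for the vectors $(E_r^{1/2}\varphi)_r$ and $(\gamma_rE_r^{1/2}\psi)_r$ yields

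$$\sqrt{u_x}\le\|\varphi\|+\sqrt{TD_x}\le1+\sqrt{T\Delta_x}.\tag{7}$$

If $\Delta_x=0$, these two vectors coincide and have unit norm, so $u_x=1$.

Equation (7) holds for every pure state, and the deficit is never negative. A vanishing observed deficit therefore imposes $u_x=1$ on *each term* of a separable decomposition.

## III. Weak values as black-box entanglement witnesses

Consider $n$ parties and a target state $\rho$ on $\mathbb C^{d_1}\otimes\cdots\otimes\mathbb C^{d_n}$. Fix $\epsilon>0$. For each party we will construct an ideal device and a linear map $R$ from local probability tables to Hermitian $d\times d$ matrices. With $\Delta=\sum_{x\neq0}\Delta_x$, they will have two properties:

1. On the ideal device in state $\sigma$, we have $\Delta=0$ and $R=\sigma+\epsilon\mathbb 1$.
2. On any admissible device in any pure state, $R\ge-K\Delta\,\mathbb 1$ for a constant $K$.

Let $L$ bound $\|R\|$ over all probability tables, and take $K$ and $L$ common to all parties. Applying $R_1\otimes\cdots\otimes R_n$ to the joint table gives an operator $\hat\rho$. For a Hermitian $W$ that is nonnegative on separable states, define the margin

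$$\mathcal M=-\operatorname{tr}(W\hat\rho)-\|W\|_1K(2L)^{n-1}\sum_{\ell=1}^n\Delta^{(\ell)}.\tag{8}$$

It is an affine function of the observed probabilities.

Every separable state gives $\mathcal M\le0$. To see this, take a pure product state and let $\nu_\ell=\max\{0,-\lambda_{\min}(R_\ell)\}\le L$. The operators $R_\ell+\nu_\ell\mathbb 1$ are positive and have norm at most $2L$. Removing the shifts one at a time gives

$$0\le\operatorname{tr}\Big[W\bigotimes_\ell(R_\ell+\nu_\ell\mathbb 1)\Big]\le\operatorname{tr}\Big[W\bigotimes_\ell R_\ell\Big]+\|W\|_1(2L)^{n-1}\sum_\ell\nu_\ell.\tag{9}$$

Property 2 gives $\nu_\ell\le K\Delta^{(\ell)}$, and averaging over the product states proves the claim.

For the ideal devices, property 1 gives

$$\mathcal M=-\operatorname{tr}(W\rho_\epsilon),\qquad\rho_\epsilon=\bigotimes_\ell\big[\mathrm{id}+\epsilon\mathbb 1\operatorname{tr}(\cdot)\big](\rho).\tag{10}$$

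If $\rho$ is entangled, the separating hyperplane theorem supplies a $W$ with $\operatorname{tr}(W\rho)<0$ [4]. Since $\rho_\epsilon\to\rho$, the margin is positive for small $\epsilon$. It remains to realize the two properties.

### A. Constructive witness for arbitrary states

We describe one party, and put $\eta=\epsilon/(2d+\epsilon)$. Choose rank-one projectors $\Pi_j=|\phi_j\rangle\langle\phi_j|$ and weights $w_j>0$, for $j=1,\dots,N$, such that

$$\sum_jw_j\operatorname{tr}(\Pi_jX)\Pi_j=\frac{X+\operatorname{tr}(X)\mathbb 1}{d(d+1)}\quad\text{for all }X,\tag{11}$$

$$\max_j|\langle\phi_j|\zeta\rangle|^2\ge1-\eta\quad\text{for all unit vectors }\zeta.\tag{12}$$

The Haar measure satisfies Eq. (11), so by Carathéodory's theorem a finite family does too. Averaging finitely many rotated copies of that family preserves Eq. (11) and achieves Eq. (12).

The post-selection is the POVM $G_j=dw_j\Pi_j$. We realize it with a local ancilla, through the isometry $V=\sum_j\sqrt{dw_j}\,|j\rangle\langle\phi_j|$ and a measurement in the basis $|j\rangle$.

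**Observables.** For $x=1,\dots,N$ define $z_{xj}\ge0$ by

$$z_{xj}^2=\frac{d+1}{d}\big[1-\operatorname{tr}(\Pi_x\Pi_j)\big]+\frac{\delta_{xj}}{d^2w_x}.\tag{13}$$

Equation (11) gives

$$\sum_jz_{xj}^2G_j=\frac{d+1}{d}\mathbb 1-\frac{\mathbb 1+\Pi_x}{d}+\frac{\Pi_x}{d}=\mathbb 1.\tag{14}$$

Thus $V_x=\sum_jz_{xj}|j\rangle\langle j|V$ is also an isometry. Since $V^\dagger V_x$ is Hermitian, $(V+V_x)^\dagger(V-V_x)=0$.

Let $a_x$ equal $-1$ on the range of $V-V_x$ and $+1$ on its orthogonal complement. Then $a_xV=V_x$. So $a_x$ is a $\pm1$ observable whose weak value for post-selection outcome $j$ is $z_{xj}$, *whatever the pre-selected state*.

Anomalous values are essential here. If no $z_{xj}$ exceeded one, Eq. (14) would force them all to equal one and would only express normalization.

**Pointer.** Choose $0<\kappa\le1$ with $\kappa\tan g\,\max z_{xj}<1$, and set

$$\xi_+=\frac1\kappa,\qquad\xi_-=-\kappa,\qquad\pi_+=\frac{\kappa^2}{1+\kappa^2},\qquad\pi_-=\frac1{1+\kappa^2}.$$

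The variable $\xi$ has mean zero and variance one under $\pi$. The qubit states

$$|\chi\rangle=\sum_{s=\pm}\sqrt{\pi_s}\,|s\rangle,\qquad|\chi^\perp\rangle=\sum_{s=\pm}\xi_s\sqrt{\pi_s}\,|s\rangle$$

are therefore orthonormal. For small $g$ we may use the balanced pointer $\kappa=1$.

The pointer starts in $|\chi\rangle$ and is read in the basis $|s\rangle$. The coupling is $h_x=a_x\otimes Y$, with $Y=i|\chi^\perp\rangle\langle\chi|-i|\chi\rangle\langle\chi^\perp|$. It has norm one, and

$$U_x(V\psi\otimes\chi)=\cos g\;V\psi\otimes\chi+\sin g\;V_x\psi\otimes\chi^\perp.$$

The coupling thus multiplies the amplitude of outcome $r=(j,s)$ by

$$t_r=\cos g+z_{xj}\xi_s\sin g>0.$$

We use $\gamma_r=z_{xj}\xi_s$ in Eq. (5), with $T$ the largest $t_r$ over all $x$. The ideal device has $q_r=t_r^2p_r$ and $\sum_rt_rp_r=\cos g$, so $\Delta_x=0$.

**Estimator.** From the runs without coupling, form

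$$S=(d+1)\sum_{j,s}\xi_s^2\,p_{js}(\mathbb 1-\Pi_j)\ge0,\qquad R=(d+\epsilon)\mathbb 1-S.\tag{15}$$

For the ideal device $\sum_s\xi_s^2p_{js}=\operatorname{tr}(G_j\sigma)$. Equation (11) then gives $S=d\mathbb 1-\sigma$, which proves property 1.

For an arbitrary admissible device, Eqs. (13) and (7) give

$$\langle\phi_x|S|\phi_x\rangle\le d\,u_x\le d\big(1+\sqrt{T\Delta}\big)^2\le d(1+\eta)\Big(1+\frac{T\Delta}{\eta}\Big).$$

Because $S\ge0$, applying Eq. (12) to its top eigenvector shows that $\langle\phi_x|S|\phi_x\rangle\ge(1-\eta)\|S\|$ for some $x$. Since $d(1+\eta)/(1-\eta)=d+\epsilon$, we obtain

$$R\ge-\frac{(d+\epsilon)T}{\eta}\,\Delta\,\mathbb 1.\tag{16}$$

This is property 2, and it completes the proof of our main result.

**Result 2.** *Let $0<g<\pi/2$, and let $\rho$ be any entangled state of finitely many finite-dimensional systems. There are finite admissible devices, with one post-selection measurement per party, on which $\rho$ gives $\mathcal M>0$. Every separable state, in every dimension and on all admissible devices, gives $\mathcal M\le0$.*

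The devices depend on $\rho$ only through its local dimensions and the accuracy $\epsilon$. Appendix B shows that their ideal statistics also certify the amount of entanglement. As $\epsilon\to0$, the certified value tends to the robustness of entanglement of $\rho$. For pure two-qubit states this equals the concurrence [21].

**Weak limit.** The witness can be written with weak values alone. Take a balanced pointer, couplings $a_x\otimes Y$ with arbitrary $\|a_x\|\le1$, and an arbitrary post-selection POVM. As $g\to0$, we have $t_r\to1$ and $\varphi\to a_x\psi\otimes\chi^\perp$, so Eq. (6) becomes

$$\Delta_x\to1+\sum_jp_j\Big[z_{xj}^2-2z_{xj}\operatorname{Re}(a_x)_w^{(j)}\Big].\tag{17}$$

The constants in Eq. (8) stay finite. Joint post-selection probabilities and the real parts of *local* weak values therefore detect every entangled state, with no knowledge of the observables beyond their norm.

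### B. Fixed implementation

The apparatus above grows as $\epsilon\to0$. This can be avoided if each party may also choose, independently of $x$, between two post-selection measurements $\{E_r\}$ and $\{E'_r\}$. Nothing is assumed about either measurement or about their relation.

Let $N=3d$, and label the vectors $|e_j\rangle=e^{2\pi im/3}|k\rangle/\sqrt3$ by $j=(k,m)$, with $1\le k\le d$ and $m=0,1,2$. They satisfy

$$\sum_j|e_j\rangle\langle e_j|=\mathbb 1,\qquad\sum_je_j=0,\qquad\sum_je_j\otimes e_j=0.\tag{18}$$

Set $V=\sum_j|j\rangle\langle e_j|$, $|\omega\rangle=N^{-1/2}\sum_j|j\rangle$ and $J=\mathbb 1-2|\omega\rangle\langle\omega|$. The two post-selection bases are $P_j=|j\rangle\langle j|$ and $P'_j=JP_jJ$. Since $JV=V$,

$$(P_j-P'_j)V=\frac{2}{\sqrt N}\,|\omega\rangle\langle e_j|.\tag{19}$$

The Gram matrix of these differences therefore contains the whole state, while a Gram matrix is positive for any device. We measure it with a balanced pointer and the couplings

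$$h_{k\mu}=\mu(2P'_k-\mathbb 1)\otimes Y,\qquad k=1,\dots,N,\quad\mu=\pm.$$

Appendices C and D prove the two parts of the following statement.

**Result 3.** *(a) Let $0<g<\pi/4$. The devices just described, with $6d$ couplings and two measurements of $6d$ outcomes each, detect every entangled state. The accuracy $\epsilon$ enters only the data analysis, and $K=d^3/\epsilon$. The bound $\mathcal M\le0$ for separable states holds even if Eq. (4) is weakened to $\operatorname{Re}\langle U_x\rangle\ge\cos g$ on the state actually measured.*

*(b) Suppose Alice applies to a qubit an admissible device with finitely many inputs and outcomes and one post-selection measurement. Then, for some $v>1/3$, the statistics of $\rho_v$ are reproduced by a separable state and admissible devices, whatever Bob measures.*

The witnesses of Results 2 and 3(a) tolerate imperfections. The margin is affine in finitely many probabilities, so a violation survives small noise and can be established from finitely many runs.

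The coupling need not be calibrated exactly either. Suppose only that $U_x+U_x^\dagger\ge2\cos g'$ for some $g'>g$, and put $\beta=2(\cos g-\cos g')/\sin^2g$. Equation (6) gives $D_x\le\Delta_x+\beta$ and $\|\varphi\|^2\le1+\beta$. Since $T\ge1>\eta$, both proofs go through with each $\Delta_x$ replaced by $\Delta_x+2\beta$.

### C. Comparison with standard detection

A small instance of Sec. III A already goes beyond all Bell tests. Alice uses the 12 unit Bloch vectors $\mathbf m_j$ of an icosahedron, and Bob the 20 unit Bloch vectors $\mathbf m'_k$ of the dual dodecahedron. This pair of polyhedra is borrowed from the noncontextuality tests of Ref. [8].

With equal weights both families satisfy Eq. (11), and

$$z_{xj}^2=\tfrac34(1-\mathbf m_x\cdot\mathbf m_j)+\tfrac N4\delta_{xj}.$$

The largest weak values are $\sqrt3$ and $\sqrt5$, so balanced pointers suffice for $\tan g<1/\sqrt5$.

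For any admissible device in a pure state, let $\mathbf n=3\sum_jp_j\mathbf m_j$ and $u'=(3-\mathbf m_x\cdot\mathbf n)/4$. Then $0\le u'\le\min\{u_x,3/2\}$. Equation (7) gives $u'-1\le(1+\sqrt{3/2})\sqrt{T\Delta}$. Both polyhedra are centrally symmetric, so

$$|\mathbf m_x\cdot\mathbf n|\le1+9\sqrt{T\Delta}\quad\text{for all }x.$$

The polar of the icosahedron has vertices $\mathbf m'_k/r_0$, where $r_0=\sqrt{(5+2\sqrt5)/15}$ is the inradius of the icosahedron. This bounds $|\mathbf n_A\cdot\mathbf n_B|$ for each product state. Averaging with the Cauchy–Schwarz inequality shows that separable states obey

$$9\Big|\sum_{j,k}\mathbf m_j\cdot\mathbf m'_k\;p(j,k|0,0)\Big|\le\frac{\big(1+9\sqrt{T\Delta^{(A)}}\big)\big(1+9\sqrt{T\Delta^{(B)}}\big)}{r_0}.\tag{20}$$

On the ideal devices, $\rho_v$ gives zero deficits and a left-hand side of $3v$. It is therefore detected for

$$v>\frac1{3r_0}\approx0.4195.$$

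No Bell test detects it for $v\le1/2$ [3], and the settings of Ref. [14] require $v>0.866$ even when trusted. Finer families, or the fixed apparatus of Sec. III B, reach every $v>1/3$.

The range of $g$ in Result 2 is optimal. At $g=\pi/2$, the generator $h_x=i|x\rangle\langle0|-i|0\rangle\langle x|$ takes a register from $|0\rangle$ to $|x\rangle$. The final measurement can then read the input, so every local hidden-variable model has an admissible separable realization. In particular, $\rho_v$ cannot be detected for $1/3<v\le1/2$.

## IV. Conclusions

We have shown that any coupling bound $0<g<\pi/2$ suffices to certify every finite-dimensional entangled state with otherwise unknown devices. Anomalous weak values that saturate this bound constrain each term of a separable decomposition, and this lets an ordinary entanglement witness be applied to uncalibrated data. One post-selection measurement per party suffices for each state. For $g<\pi/4$, two are necessary and sufficient for a single finite apparatus to cover all states.

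The method is not fully device independent, since the coupling bound must be justified physically. It also uses local ancillas, and we have not optimized its noise tolerance. Open problems include the best constants in Eq. (8), the certification of genuine multipartite entanglement, and a mixed-state version of the half-separable bound of Ref. [14].

## Appendix A: CHSH bounds for mixed states

Consider first a pure product state $\psi_A\otimes\psi_B$. Adding local ancillas turns $E$ and $F$ into projectors without changing $p$ or $pB_w$. If $p=0$, then $\operatorname{tr}[(E\otimes F)B\rho]=0$. Otherwise let $\phi_A$ and $\phi_B$ be the normalized vectors $E\psi_A$ and $F\psi_B$. Then

$$pB_w=\sqrt p\,\langle\phi_A\phi_B|B|\psi_A\psi_B\rangle,\qquad\langle\phi_A\phi_B|\psi_A\psi_B\rangle=\sqrt p.$$

Compress each observable to a two-dimensional subspace containing the corresponding $\psi$ and $\phi$. The compression is a convex combination of spin observables and $\pm\mathbb 1$. We may replace $\pm\mathbb 1$ by the spin observable $\pm(2|\psi\rangle\langle\psi|-\mathbb 1)$, which acts identically on $\psi$. The amplitude is affine in each observable, so Eq. (2) gives

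$$p|B_w|\le f(p):=2c\sqrt{2-2c+c^2},\qquad c=\sqrt p.$$

Differentiation yields

$$f'(p)=\frac{2-3c+2c^2}{c\sqrt{2-2c+c^2}},\qquad\frac{d}{dc}f'(c^2)=-\frac{(1-c)(4-2c+c^2)}{c^2(2-2c+c^2)^{3/2}}\le0.$$

Hence $f$ is concave. Both $p$ and $pB_w$ are linear in the state, so the triangle and Jensen inequalities prove Eq. (3) for mixtures.

For a known operator, the same argument applies to the concave function $(\Lambda_++\Lambda_-)\sqrt p-\Lambda_-p$. The pure states that saturate Eq. (2) attain both bounds.

## Appendix B: Certifying the amount of entanglement

The robustness $\mathcal R(\rho)$ is the infimum of $\operatorname{tr}\tau_-$ over decompositions $\rho=\tau_+-\tau_-$ with unnormalized separable $\tau_\pm$ [21]. Suppose that a state $\rho'$ on admissible devices reproduces the ideal statistics of $\rho$ in Sec. III A.

Each $\Delta^{(\ell)}$ is the expectation of a positive local operator. Since these expectations vanish, $\rho'$ is supported on the tensor product of the kernels of those operators.

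For a local state in such a kernel, $R\ge0$ and $u_x=1$ for all $x$. Equation (13) gives $\sum_xw_xz_{xj}^2=1$, so

$$\sum_{j,s}\xi_s^2p_{js}=\sum_xw_xu_x=1,\qquad\operatorname{tr}R=1+d\epsilon.$$

Thus $R/(1+d\epsilon)$ defines a positive trace-preserving map on that kernel.

Take any decomposition of $\rho'$, project it locally onto the kernels, and apply these maps. Separability is preserved and $\operatorname{tr}\tau_-$ does not increase. Therefore

$$\mathcal R(\rho')\ge\mathcal R(\rho_\epsilon/\operatorname{tr}\rho_\epsilon).$$

The right-hand side tends to $\mathcal R(\rho)$ as $\epsilon\to0$, by continuity of the robustness in finite dimension.

## Appendix C: Two post-selection measurements suffice

For an arbitrary device, add ancillas to make both measurements projective. This changes neither the statistics nor $\langle U_x\rangle$. Define the $\pm1$ observables

$$A_k=\sum_{j,s}s(2\delta_{jk}-1)E_{js},\qquad A'_k=\sum_{j,s}s(2\delta_{jk}-1)E'_{js}.$$

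For input $x=(k,\mu)$, evaluate the deficit with the measurement $E'$ and $\gamma_{js}=\mu s(2\delta_{jk}-1)$. Since $g<\pi/4$, we have $0<t_r\le\sqrt2$.

Let $\langle A_j\rangle_{k\mu}$ be the mean of $A_j$ after coupling $(k,\mu)$, and set

$$Q_{jk}=\frac{\langle A_j\rangle_{k+}-\langle A_j\rangle_{k-}}{2\sin2g},$$

$$\Gamma_{jk}=\langle A_jA_k\rangle+\langle A'_jA'_k\rangle-Q_{jk}-Q_{kj},$$

$$R=\epsilon\mathbb 1+\frac N8\sum_{j,k}\Gamma_{jk}|e_j\rangle\langle e_k|.$$

The first two terms of $\Gamma$ each involve a single measurement without coupling. Hence $R$ is linear in the observed table.

We compare $\Gamma$ with the real positive semidefinite matrix

$$\Gamma^0_{jk}=\operatorname{Re}\big\langle(A_j-A'_j)\psi\,\big|\,(A_k-A'_k)\psi\big\rangle.$$

Put $\psi_{k\mu}=(\cos g+\mu\sin g\,A'_k)\psi$. If $U_{k\mu}\psi=\psi_{k\mu}$ for all inputs, then $Q_{jk}=\operatorname{Re}\langle A_jA'_k\rangle$ exactly, and $\Gamma=\Gamma^0$.

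The ideal device satisfies this condition and has $\langle A'_k\rangle=0$, so its deficits vanish. By Eq. (19), in state $\sigma$ it gives

$$\Gamma_{jk}=\frac8N\big(\langle e_j|\sigma|e_k\rangle+\langle e_k|\sigma|e_j\rangle\big).$$

By Eq. (18), the first term contributes $\sigma$ to $R$ and the second contributes zero. This proves property 1.

For a general device, the definition of $D_x$ gives

$$\|U_{k\mu}\psi-\psi_{k\mu}\|^2\le\sqrt2\,\sin^2g\;D_{k\mu}.$$

Since $\|\psi_{k\mu}\|\le\sqrt2$, replacing $U_{k\mu}\psi$ by $\psi_{k\mu}$ changes the expectation of $A_j$ by at most $(1+\sqrt2)\|U_{k\mu}\psi-\psi_{k\mu}\|$. Therefore

$$|Q_{jk}-\operatorname{Re}\langle A_jA'_k\rangle|\le\frac{(1+\sqrt2)\,2^{3/4}}{4\cos g}\sqrt{D_{k+}+D_{k-}}\le\frac32\sqrt{D_{k+}+D_{k-}}.$$

With $D=\sum_xD_x$, bounding the operator norm by the Frobenius norm gives $\|\Gamma-\Gamma^0\|\le3\sqrt{ND}$. As $R=\epsilon\mathbb 1+(N/8)V^\dagger\Gamma V$ and $N=3d$,

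$$\lambda_{\min}(R)\ge\epsilon-\frac38N^{3/2}\sqrt D\ge-\frac{9N^3}{256\,\epsilon}D\ge-\frac{d^3}{\epsilon}D.$$

For admissible devices $D\le\Delta$, which proves property 2.

The estimate on $\lambda_{\min}(R)$ did not use Eq. (4). Suppose only that $\operatorname{Re}\langle U_x\rangle\ge\cos g$ on the measured state. By Eq. (6), the average of $D$ over a separable decomposition is still at most the observed $\Delta$. The average of $\nu_\ell$ is then at most $K\Delta^{(\ell)}$, and Eq. (9) again gives $\mathcal M\le0$.

## Appendix D: One post-selection measurement does not suffice for a fixed apparatus

Let $V$ embed Alice's qubit in her device. For $\mathbf n\in\mathbb R^3$, write $\sigma_{\mathbf n}=(\mathbb 1+\mathbf n\cdot\boldsymbol\sigma)/2$. Fix an input $x$ and define the affine functions

$$p_r=\operatorname{tr}(\sigma_{\mathbf n}V^\dagger E_rV),$$

$$q_r=\operatorname{tr}(\sigma_{\mathbf n}V^\dagger U_x^\dagger E_rU_xV),$$

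$$m_r=\operatorname{Re}\operatorname{tr}(\sigma_{\mathbf n}V^\dagger E_rU_xV).$$

On the unit sphere, the Cauchy–Schwarz inequality gives $m_r\le\sqrt{p_rq_r}$, and hence

$$F_x:=\sum_r\sqrt{p_rq_r}\ge\sum_rm_r\ge\cos g.$$

Each $p_r$ and $q_r$ either vanishes identically or has at most one zero on the sphere. Off these finitely many zeros, $F_x$ is real analytic on a connected set. There are two cases.

1. $F_x>\cos g$ almost everywhere on the sphere. By continuity, the inequality persists in an $\mathbb R^3$-neighborhood of almost every point.

2. $F_x=\cos g$ on the whole sphere. Then $m_r=\sqrt{p_rq_r}$ there, and the affine function $\sum_rm_r$ equals $\cos g$ everywhere. The quadratic polynomial $p_rq_r-m_r^2$ vanishes on the sphere, so it is a multiple of $1-|\mathbf n|^2$. After homogenization the former has rank at most three and the latter rank four, so the multiple is zero. Thus $F_x=\sum_r|m_r|\ge\cos g$ wherever all $p_r$ and $q_r$ are nonnegative.

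There are finitely many inputs. So for almost every unit vector $\mathbf n$, and all $\lambda>1$ close enough to one, the table at $\lambda\mathbf n$ consists of probability distributions with $F_x\ge\cos g$ for all $x$.

Any such table comes from an admissible device. Prepare the vector $(\sqrt{p_r})_r$, rotate it to $(\sqrt{q_r})_r$ through the angle $\arccos F_x\le g$, and measure in the basis $r$.

Choose a regular tetrahedron whose vertices $\mathbf n_1,\dots,\mathbf n_4$ lie in this full-measure set, and a common $\lambda>1$. Then

$$\rho_{\lambda/3}=\frac14\sum_{i=1}^4\sigma_{\lambda\mathbf n_i}\otimes\sigma_{-\mathbf n_i}.$$

Let the source pick $i$ uniformly. It sends Bob the state $\sigma_{-\mathbf n_i}$, and sends Alice the label $i$ together with the vector that realizes her table at $\lambda\mathbf n_i$. This separable model reproduces all statistics of the entangled state $\rho_{\lambda/3}$.

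## References

[1] J. S. Bell, Physics **1**, 195 (1964); N. Brunner *et al.*, Rev. Mod. Phys. **86**, 419 (2014).

[2] R. F. Werner, Phys. Rev. A **40**, 4277 (1989); J. Barrett, Phys. Rev. A **65**, 042302 (2002).

[3] Y. Zhang and E. Chitambar, Phys. Rev. Lett. **132**, 250201 (2024); M. J. Renner, Phys. Rev. Lett. **132**, 250202 (2024).

[4] M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A **223**, 1 (1996).

[5] F. Buscemi, Phys. Rev. Lett. **108**, 200401 (2012); C. Branciard, D. Rosset, Y.-C. Liang and N. Gisin, Phys. Rev. Lett. **110**, 060405 (2013).

[6] J. Bowles, I. Šupić, D. Cavalcanti and A. Acín, Phys. Rev. Lett. **121**, 180503 (2018).

[7] T. Moroder and O. Gittsovich, arXiv:1111.5874.

[8] Y. Zhang *et al.*, *Entanglement certification using noncontextuality inequalities*, arXiv:2507.01122.

[9] Y. Zhang, *Complexity of self-consistent entanglement certification*, arXiv:2610.08757.

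[10] Y. Aharonov, D. Z. Albert and L. Vaidman, Phys. Rev. Lett. **60**, 1351 (1988).

[11] M. F. Pusey, Phys. Rev. Lett. **113**, 200401 (2014).

[12] J. S. Lundeen and C. Bamber, Phys. Rev. Lett. **108**, 070402 (2012).

[13] S. Goswami, S. Chakraborty, S. Ghosh and A. S. Majumdar, arXiv:1808.08246; Sahil, Sohail, S. Modak, S. Ghosh and A. K. Pati, arXiv:2107.00573.

[14] R. Cohen, A. C. Elitzur and E. Cohen, *Quantum nonlocal correlations of anomalous weak values*, arXiv:2607.01491.

[15] T. Van Himbeeck *et al.*, Quantum **1**, 33 (2017); W. Shi *et al.*, arXiv:1904.05692.

[16] A. J. P. Garner, M. Krumm and M. P. Müller, arXiv:1907.09274.

[17] C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. **3**, 345 (1995); H. F. Hofmann, Phys. Rev. A **83**, 022106 (2011).

[18] A. J. Scott, J. Phys. A **39**, 13507 (2006).

[19] T. Moroder *et al.*, Phys. Rev. Lett. **111**, 030501 (2013); C. Budroni *et al.*, Phys. Rev. Lett. **111**, 020403 (2013).

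[20] G. Vallone and D. Dequal, Phys. Rev. Lett. **116**, 040502 (2016).

[21] G. Vidal and R. Tarrach, Phys. Rev. A **59**, 141 (1999).
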